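\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\langle v\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
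\newcommand{\ip}[1]{(\!(#1)\!)}

\begin{document}

\title[A short proof for the VPL system in $\R^3$]{A short proof of global existence and decay for the Vlasov-Poisson-Landau system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wang's theorem on the two-species Vlasov-Poisson-Landau system near a Maxwellian in the whole space: small weighted $H^2$ data give unique global solutions, higher norms of any size are propagated, and the electric field and the difference of the two species decay fast. We differentiate along $\pa_x+K(\pa_v-v)$ with $K$ large. Free transport then damps every derivative at rate $K$, and one linear estimate gives all the weighted bounds on derivatives, as well as local existence.
\end{abstract}

\maketitle

\section{Introduction}

Ions and electrons that interact through their electrostatic field and through Coulomb collisions are modelled by the Vlasov-Poisson-Landau system
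\begin{equation}\label{VPL}
\pa_tF_\pm+v\cdot\na_xF_\pm\mp\na_x\phi\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\qquad
-\Delta_x\phi=\int_{\R^3}(F_+-F_-)\,dv,
\end{equation}
where $t\ge0$, $x,v\in\R^3$, and
\[
Q(G,H)=\na_v\cdot\big\{(\Phi*G)\na_vH-(\Phi*\na_vG)H\big\},\qquad
\Phi(v)=\frac1{|v|}\Big(I-\frac{v\otimes v}{|v|^2}\Big).
\]
Let $\mu=e^{-|v|^2}$ and write $F_\pm=\mu+\sm f_\pm$, $f=(f_+,f_-)$, $f_1=f_++f_-$, $f_2=f_+-f_-$. Conjugation by $\sm$ turns $\na_v$ and $Q$ into
\[
D=\na_v-v,\qquad \Ga(g,h)=\mu^{-1/2}Q(\sm g,\sm h).
\]
For given functions $U(t,x,v)$ and $\psi(t,x)$, define the linear operator
\begin{equation}\label{T}
\CT[U,\psi]h=\pa_th+v\cdot\na_xh-\na_x\psi\cdot Dh-\Ga(2\sm+U,h).
\end{equation}
With $\CT_\pm=\CT[f_1,\pm\phi]$, the system \eqref{VPL} becomes
\begin{equation}\label{sys}
\CT_\pm(\sm+f_\pm)=0,\qquad -\Delta_x\phi=\rho:=\int_{\R^3}f_2\sm\,dv,\qquad f|_{t=0}=f_0 .
\end{equation}
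Its linearized collision operator is $(Lf)_\pm=-2\Ga(\sm,f_\pm)-\Ga(f_1,\sm)$. We denote by $\FP$ the $L^2_v$ orthogonal projection onto the span of $(\sm,0)$, $(0,\sm)$, $v_i(\sm,\sm)$ and $|v|^2(\sm,\sm)$.

\medskip\noindent{\bf Notation.}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_p$ for the inner product and the Lebesgue norms in $v$, and $(\cdot,\cdot)$ and $\norm{\cdot}_p$ for those in $(x,v)$ or in $x$. For any other norm $|\cdot|_\bullet$ in $v$, $\norm{h}_\bullet$ is the $L^2_x$ norm of $|h|_\bullet$. Potentials are normalized to lie in $L^6_x$. Let $\bv=(1+|v|^2)^{1/2}$, $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$, $\si=\Phi*\mu$ and
\[
|h|_{\si,w}^2=\int_{\R^3}w^2\big(\si\na_vh\cdot\na_vh+(\si v\cdot v)h^2\big)dv,\qquad |h|_\si=|h|_{\si,1}.
\]
The weights are
\[
w_k=e^{q|v|^2/2}\bv^{2(l-k)},\qquad 0\le k\le l,\quad 0\le q<\tfrac12 .
\]
For $m\le l$ the energy and the dissipation rate are
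\begin{align*}
\CE_{m;l,q}(f)&=\sum_{|\alpha|+|\beta|\le m}\norm{w_{|\alpha|+|\beta|}\pa^\alpha_\beta f}_2^2+\norm{\na_x\phi}_2^2,\\
\CD_{m;l,q}(f)&=\sum_{|\alpha|+|\beta|\le m}\norm{\pa^\alpha_\beta(\FI-\FP)f}_{\si,w_{|\alpha|+|\beta|}}^2
+\sum_{1\le|\alpha|\le m}\norm{\pa_x^\alpha\FP f}_2^2+\norm{\na_x\phi}_2^2+\norm{f_2}_2^2 .
\end{align*}
The constant $\la>0$ and the constants implied by $\lesssim$ and $\sim$ are universal. The constants $C,c>0$ may depend on $l$ and on the number of derivatives taken, and on other parameters only if these appear as subscripts. No constant depends on $q$.

A \emph{solution} on $[0,T]$ is a distributional solution $f\in C([0,T];L^2_{x,v})$ of \eqref{sys} for which $\sup_{[0,T]}\CE_{2;2,0}(f)+\int_0^T\CD_{2;2,0}(f)\,dt$ is finite. We prove the following result, which is Theorem~1.1 of Wang \cite{W12}, with the range of $q$ and its role in the decay rate made explicit.

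\begin{theorem}\label{main}
There is $M>0$ with the following property. If $\CE_{2;2,0}(f_0)\le M$ and $\mu+\sm f_{0,\pm}\ge0$, then \eqref{sys} has exactly one global solution, and $\mu+\sm f_\pm\ge0$. Let $0\le q<\frac12$.

(1) If $l\ge2$ and $\CE_{2;l,q}(f_0)<\infty$, then
\begin{equation}\label{est2}
\sup_{t\ge0}\CE_{2;l,q}(f(t))+\int_0^\infty\CD_{2;l,q}(f(t))\,dt\le C_l\,\CE_{2;l,q}(f_0).
\end{equation}
Moreover $\mathcal N=\norm{\pa_t\phi}_\infty+\norm{\na_x\phi}_\infty+\norm{\na_x\phi}_2+\norm{f_2}_2+\norm{\na_xf_2}_2$ satisfies
\begin{equation}\label{decay}
\mathcal N(t)\le C_l(1+t)^{-2(l-1)}\sqrt{\CE_{2;l,0}(f_0)},\qquad
\mathcal N(t)\le C_l\,e^{-\la qt^{2/3}}\sqrt{\CE_{2;l,q}(f_0)}.
\end{equation}

(2) For $l\ge m\ge2$ there is a continuous increasing function $P_{m,l}$ with $P_{m,l}(0)=0$ such that, whenever $\CE_{m;l,q}(f_0)<\infty$,
\begin{equation}\label{estm}
\sup_{t\ge0}\CE_{m;l,q}(f(t))+\int_0^\infty\CD_{m;l,q}(f(t))\,dt\le P_{m,l}\big(\CE_{m;l,q}(f_0)\big).
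\end{equation}
\end{theorem}

Guo \cite{G12} proved the corresponding theorem in a periodic box. He introduced the weights $w_k$ and the factor $e^{\pm(1+q)\phi}$, and he closed the estimates by showing that $\norm{\pa_t\phi}_\infty+\norm{\na_x\phi}_\infty$ is integrable in time. Strain and Zhu \cite{SZ13} treated the whole space under an additional $L^2_vL^1_x$ hypothesis; see also \cite{DYZ11,D21}. Wang \cite{W12} removed that hypothesis by observing that $(f_2,\phi)$ obeys a closed differential inequality, from which decay follows by the methods of Strain and Guo \cite{SG06,SG08}. We use all of these ideas.

What we replace is the nonlinear energy method, which occupies most of those papers. A weighted estimate of a derivative leaves an error at bounded velocities which has the same order as that derivative. In \cite{W12}, following \cite{G12,SZ13}, this leads to four estimates at every order: an unweighted one, a macroscopic one, a weighted one for $\pa_x^\alpha f$, and a weighted one for $\pa^\alpha_\beta(\FI-\FP)f$. Each needs its own analysis of the nonlinear terms. We differentiate instead along $Z_i=\pa_{x_i}+KD_i$, for which
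\begin{equation}\label{key}
[Z_i,\,v\cdot\na_x]=K\pa_{x_i}=KZ_i-K^2D_i .
\end{equation}
The first term on the right is a damping, and for large $K$ it absorbs every error of top order. The second is a velocity derivative, so the dissipation of the previous order already controls it. Hence all derivatives are bounded by a single estimate for the scalar operator \eqref{T}, Proposition~\ref{high}. This estimate uses neither the coercivity of $L$ nor the macroscopic equations, and it also yields local existence. The coercivity of $L$ is needed only in $H^1_xL^2_v$, where the nonlinear terms can be treated as sources.

Two smaller devices help. First, $D$ obeys the exact Leibniz rule for $\Ga$, so we need no collision estimate with derivatives. This amounts to differentiating $F-\mu$, as in \cite{CM17}. Second, we subtract from $f$ only the low spatial frequencies of its fluid part. This loses no derivative, so the same unknown serves at every order.

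The identity \eqref{key} is a completed-square form of the mixed term $(\na_xf,\na_vf)$ of hypocoercivity \cite{H07,MN06,V09}. The closest earlier use is by Chaturvedi, Luk and Nguyen \cite{CLN23}. They add that term to Guo's weighted energy for the one-species system on the torus, and they note that it makes the macroscopic equations unnecessary there. The correctors in Lemmas~\ref{diff} and~\ref{sum} are of the kind used in \cite{DMS15} and \cite{K90,MN06}, respectively.

\begin{remark}
Apart from textbook analysis, we quote only the classical facts in Lemma~\ref{guo}. In particular, local existence, uniqueness and nonnegativity are proved below. We do not discuss the further decay rates that \cite[Theorem~1.2]{W12} obtains under stronger hypotheses.
\end{remark}

Section~\ref{pre} contains the estimates of the collision operator. Section~\ref{energy} treats the operator \eqref{T} and the local theory. Section~\ref{global} proves the decay and Theorem~\ref{main}.

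\section{Preliminary}\label{pre}

The following is from \cite[Lemma~3, Corollary~1, Lemma~5]{G02}. For the two-species form see \cite{G12} and \cite[Section~2]{SZ13}.

\begin{lemma}\label{guo}
We have
\begin{equation}\label{sigma}
\si(v)\xi\cdot\xi\sim\bv^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad
|\bv^{-3/2}\na_vh|_2+|\bv^{-1/2}h|_2\lesssim|h|_\si .
\end{equation}
The operator $L$ is symmetric, $L\FP=0$, and $\langle Lf,f\rangle\ge\la|(\FI-\FP)f|_\si^2$.
\end{lemma}

Put $\CL_1h=-2\Ga(\sm,h)-2\Ga(h,\sm)$ and $\CL_2h=-2\Ga(\sm,h)$. Let $\FP_1$ be the orthogonal projection onto the span of $\sm,v_i\sm,|v|^2\sm$, and $\FP_2$ the one onto the span of $\sm$. Taking $f=(h,\pm h)$ in Lemma~\ref{guo}, we see that $\CL_i$ is symmetric and
\begin{equation}\label{coer}
\CL_i\FP_i=0,\qquad\langle\CL_ih,h\rangle\ge\la|h-\FP_ih|_\si^2\qquad(i=1,2).
\end{equation}
We also use $\Ga(\sm,\sm)=0$ and the conservation laws $\FP_2\Ga(g,h)=0$, $\FP_1\Ga(h,h)=0$. Since $Q$ commutes with translations,
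\begin{equation}\label{leib}
D_i\Ga(g,h)=\Ga(D_ig,h)+\Ga(g,D_ih).
\end{equation}
Define
\[
|S|_*=\sup\{\langle S,h\rangle:\ |h|_\si\le1\},\qquad |g|_\flat=|\mu^{1/4}g|_2\lesssim\min\{|g|_2,|g|_\si\}.
\]

\begin{lemma}\label{weights}
The norms $|h|_{\si,w_k}$ and $|w_kh|_\si$ are equivalent. Moreover, for $1\le k\le l$,
\begin{equation}\label{gain}
|w_kh|_\si+|w_kDh|_*\le C|w_{k-1}h|_\si,\qquad |Dh|_*\lesssim|\bv^{3/2}h|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The equivalence holds because $\na_v\log w_k$ is a bounded multiple of $v$. By \eqref{sigma}, multiplication by a bounded function with bounded gradient, such as $w_k/w_{k-1}=\bv^{-2}$, is bounded for $|\cdot|_\si$. With $H=w_{k-1}h$, \eqref{sigma} also gives
\[
|w_kDh|_*\lesssim|\bv^{1/2}w_kDh|_2\le C\big|\bv^{-3/2}(|\na_vH|+|v||H|)\big|_2\le C|H|_\si .
\]
The last bound follows from $\langle Dh,\varphi\rangle=-\langle h,\na_v\varphi+v\varphi\rangle$ and \eqref{sigma}.
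\end{proof}

Estimates like the next one appear in \cite{G02,SG08,SZ13,W12}. It matters that $\delta_0$ is independent of $l$.

\begin{lemma}\label{coll}
Let $w=w_k$. Then
\begin{equation}\label{tri}
|w\Ga(g,h)|_*\le C|g|_\flat|wh|_\si .
\end{equation}
There is a universal $\delta_0>0$ such that $|U|_\flat\le\delta_0$ implies $\Phi*(2\mu+\sm U)\ge\si$ and
\begin{equation}\label{diss}
\langle\Ga(2\sm+U,h),w^2h\rangle\le-\tfrac12|wh|_\si^2+C|h|_\flat^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\Phi*(\sm g)$ and $b=\na_v\cdot a=-2(v|v|^{-3})*(\sm g)$. Then $\na_v\cdot b=-8\pi\sm g$ and
\begin{equation}\label{forms}
\Ga(g,h)=D\cdot(aDh-bh)=\sum_{i,j}a^{ij}D_iD_jh+8\pi\sm gh .
\end{equation}
Put $H=wh$, $\Psi=w\varphi$ and $\theta=1+q+2(l-k)\bv^{-2}$, so that $v+\na_v\log w=\theta v$. Integration by parts gives
\begin{equation}\label{weak}
\langle\Ga(g,h),w^2\varphi\rangle=-\int\big\{a(\na_vH-\theta vH)-bH\big\}\cdot(\na_v\Psi+\theta v\Psi)\,dv .
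\end{equation}

Let $z=v-v'$. We have $\langle z\rangle^{-1}\lesssim\langle v'\rangle\bv^{-1}$ and $|z\times\xi|\le|v\times\xi|+|v'||\xi|$. Hence, by \eqref{sigma},
\[
\Phi(z)\xi\cdot\xi=\frac{|z\times\xi|^2}{|z|^3}
\lesssim\Big(1+\frac1{|z|}\Big)\frac{|\xi|^2+|z\times\xi|^2}{\langle z\rangle^3}
\lesssim\Big(1+\frac1{|z|}\Big)\langle v'\rangle^5\,\si(v)\xi\cdot\xi .
\]
Since $|z|^{-1}\in L^2+L^\infty$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{abound}
|a\xi\cdot\xi|\lesssim|g|_\flat\,\si\xi\cdot\xi .
\end{equation}
Split $b=b_0+b_1$ according to whether $|z|\ge1$ or $|z|<1$. Then $|b_0|\lesssim\bv^{-2}|g|_\flat$. Also $|\bv^3b_1|_4\lesssim|g|_\flat$ by Young's inequality, because $|z|^{-2}\in L^{4/3}_{\rm loc}$. Finally $|\bv^{-3/2}H|_4\lesssim|H|_\si$ by \eqref{sigma} and $H^1\subset L^4$. Thus
\begin{equation}\label{bbound}
|\bv^{3/2}bH|_2\lesssim|g|_\flat|H|_\si .
\end{equation}
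We have $\theta\le2$ outside a ball that depends only on $l$. So the norm $(\int\si X\cdot X\,dv)^{1/2}$ of $X=\na_vH\pm\theta vH$ is at most $3|H|_\si+C|h|_\flat$. As $\si\gtrsim\bv^{-3}$, \eqref{weak}--\eqref{bbound} give
\begin{equation}\label{tri2}
|\langle\Ga(g,h),w^2\varphi\rangle|\lesssim|g|_\flat\big(|H|_\si+C|h|_\flat\big)\big(|\Psi|_\si+C|\varphi|_\flat\big),
\end{equation}
with a universal implied constant. This proves \eqref{tri}.

For $g=\sm$ we have $a=\si$ and $b=-2\Phi*(v\mu)=-2\si v$, and \eqref{weak} becomes
\[
\langle\Ga(\sm,h),w^2h\rangle=-\int\Big\{\si\na_vH\cdot\na_vH+\big[(2\theta-\theta^2)\si v\cdot v-4\pi\mu\big]H^2\Big\}dv .
\]
As $|v|\to\infty$, $2\theta-\theta^2\to1-q^2\ge\frac34$. So the right side is at most $-\frac12|H|_\si^2+C|h|_\flat^2$. Double this and add \eqref{tri2} with $g=U$ to obtain \eqref{diss}. The lower bound on the matrix follows from \eqref{abound}.
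\end{proof}

For functions on $\R^3_x$ with values in a Hilbert space we have
\begin{equation}\label{sob}
\norm{u}_6\lesssim\norm{\na u}_2,\qquad
\norm{u}_3^2\lesssim\norm{u}_2\norm{\na u}_2,\qquad
\norm{u}_\infty^2\lesssim\norm{\na u}_2\norm{\na^2u}_2 .
\end{equation}
Therefore, for integers $n_1,n_2\ge0$ with $n_1+n_2\ge2$,
\begin{equation}\label{prod}
\big\Vert\,|u_1|\,|u_2|\,\big\Vert_2\lesssim\norm{u_1}_{H^{n_1}}\norm{u_2}_{H^{n_2}} .
\end{equation}
If $n_2\ge1$, the last factor can be replaced by $\eta\norm{u_2}_{H^{n_2}}+C_\eta\norm{u_2}_{H^{n_2-1}}$ for any $\eta>0$.

Finally, $\sm$ is orthogonal to the ranges of $\Ga$ and $D$. So \eqref{sys} implies $\pa_t\rho+\na_x\cdot J=0$ with $J=\langle f_2,v\sm\rangle$. Thus $\na_x\pa_t\phi=\na_x\Delta_x^{-1}\na_x\cdot J$ is the orthogonal projection of $J$ onto gradient fields. With \eqref{sob} this gives
\begin{equation}\label{pot}
\begin{gathered}
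\norm{\na_x^2\phi}_{H^k}=\norm{\rho}_{H^k},\qquad\norm{\na_x\pa_t\phi}_{H^k}\le\norm{J}_{H^k},\\
\norm{\pa_t\phi}_\infty+\norm{\na_x\phi}_\infty\lesssim\norm{f_2}_2+\norm{\na_xf_2}_2 .
\end{gathered}
\end{equation}

\section{Basic energy estimates and local solution}\label{energy}

Let $\CX$ be the space of functions $h(x,v)$ such that $e^{q|v|^2/2}h\in H^n(\R^6)$ for all $n$ and all $q<\frac12$. We call $h(t,x,v)$ \emph{smooth} if $h$ and $\pa_th$ are bounded in each of these norms on bounded time intervals.

For $\ga=(\alpha,\beta)\in\mathbb N^6$ let $\pa^\ga=\pa_x^\alpha D^\beta$, and put
\[
e_k(h)=\sum_{|\ga|\le k}\norm{w_{|\ga|}\pa^\ga h}_2^2,\qquad
d_k(h)=\sum_{|\ga|\le k}\norm{w_{|\ga|}\pa^\ga h}_\si^2 .
\]
Replacing $D$ by $\na_v$ gives equivalent norms. Indeed, each term of $D^\beta-\pa_v^\beta$ trades $j\geq1$ derivatives for a polynomial of degree at most $j$, while the weight allows $\bv^{2j}$.

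We measure the coefficients of $\CT=\CT[U,\psi]$ by
\[
A_k=\sum_{|\ga|\le k}\norm{\pa^\ga U}_2^2+\norm{\na_x\psi}_{H^{k+1}}^2+\norm{\na_x\pa_t\psi}_{H^1}^2 ,
\]
and we always assume
\begin{equation}\label{small}
A_2\le\delta_1 .
\end{equation}
Here $\delta_1\le1$ is a universal constant, so small that $\sup_x|U|_\flat\le\delta_0$. Then $|\psi|+|\na_x\psi|+|\pa_t\psi|\lesssim1$ by \eqref{sob}. For $\CT_\pm$, \eqref{pot} gives $A_k\le C\CE_{k;k,0}(f)$ when $k\ge2$.

We begin with Guo's weighted estimate \cite{G12}. Set $\norm{h}_{(k)}=\norm{e^{(1+q)\psi}w_kh}_2\sim\norm{w_kh}_2$.

\begin{lemma}\label{basic}
Let $h$ be smooth and $\CT h+\kappa h=S$, where $\kappa\ge0$ is a constant. Then
\[
\frac d{dt}\norm{h}_{(k)}^2+2\kappa\norm{h}_{(k)}^2+\la\norm{w_kh}_\si^2
\le C\big(\norm{\pa_t\psi}_\infty+\norm{\na_x\psi}_\infty\big)\norm{h}_{(k)}^2+C\norm{h}_\flat^2+C\norm{w_kS}_*^2 .
\]
When $w_k=1$ it is enough that $\pa_th\in L^\infty_tL^2$ and $\bv^2h\in L^\infty_tH^1(\R^6)$.
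\end{lemma}

\begin{proof}
Multiply by $e^{2(1+q)\psi}w_k^2h$ and integrate. The multiples of $v\cdot\na_x\psi$ that grow in $v$ cancel, and the first three terms of $\CT h$ contribute
\[
\frac12\frac d{dt}\norm{h}_{(k)}^2-\iint\Big\{(1+q)\pa_t\psi-2(l-k)\frac{v\cdot\na_x\psi}{\bv^2}\Big\}e^{2(1+q)\psi}w_k^2h^2\,dx\,dv .
\]
Apply \eqref{diss} at each $x$ to the collision term, and Young's inequality to the term with $S$. For $w_k=1$ the stated regularity justifies these steps.
\end{proof}

Now let $K\ge1$. For $j=1,\dots,6$, reading the indices of $x$ and $D$ modulo $3$, define
\[
Z_j=\pa_{x_j}+K_jD_j,\qquad K_1=K_2=K_3=K,\quad K_4=K_5=K_6=2K .
\]
These operators commute and form a basis of the span of the $\pa_{x_i}$ and $D_i$. So in any norm, the $Z^\ga h$ with $|\ga|=k$ and the $\pa^\ga h$ with $|\ga|=k$ control each other, with constants $C_K$. Put
\[
E_k(h)=\sum_{|\ga|=k}\norm{Z^\ga h}_{(k)}^2 .
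\]

\begin{proposition}\label{high}
Let $1\le k\le l$, and let $K$ be large, depending only on $k$ and $l$. For smooth $h$,
\begin{equation}\label{highest}
\frac d{dt}E_k(h)+KE_k(h)+c_Kd_k(h)\le C\sum_{|\ga|=k}\norm{w_kZ^\ga\CT h}_*^2+C_K(1+A_k)\,d_{k-1}(h),
\end{equation}
where $C$ does not depend on $K$.
\end{proposition}

\begin{proof}
Let $|\ga|=k$. By \eqref{key} and \eqref{leib},
\[
\CT Z^\ga h+\kappa_\ga Z^\ga h=Z^\ga\CT h+R_\ga,\qquad \kappa_\ga=\sum_j\ga_jK_j\ge K,
\]
where, with $\ga''=\ga-\ga'$ and $\pa_x^{\ga'}=\prod_j\pa_{x_j}^{\ga'_j}$,
\[
R_\ga=\sum_j\ga_jK_j^2D_jZ^{\ga-\mathbf e_j}h
+\sum_{0\ne\ga'\le\ga}\binom{\ga}{\ga'}\Big\{\pa_x^{\ga'}\na_x\psi\cdot DZ^{\ga''}h+\Ga\big(2Z^{\ga'}\sm+Z^{\ga'}U,Z^{\ga''}h\big)\Big\}.
\]
We claim that, for every $\eta>0$,
\begin{equation}\label{R}
\norm{w_kR_\ga}_*^2\le\eta\,d_k(h)+C_{K,\eta}(1+A_k)\,d_{k-1}(h).
\end{equation}
By \eqref{gain} and \eqref{tri}, the first sum and the terms with $Z^{\ga'}\sm$ contribute at most $C_Kd_{k-1}$. Let $i=|\ga'|\ge1$ and $n=\max\{k,2\}$, so that $A_n\le1+A_k$. By the same two estimates, the remaining terms are bounded at each $x$ by constant multiples of
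\[
|\pa_x^{\ga'}\na_x\psi|\,|w_{k-1}Z^{\ga''}h|_\si\qquad\text{and}\qquad|Z^{\ga'}U|_2\,|w_kZ^{\ga''}h|_\si,\qquad|\ga''|=k-i .
\]
Apply \eqref{prod} to the first product with $(n_1,n_2)=(n+1-i,i-1)$. If $k\ge3$, apply it to the second with $(n_1,n_2)=(k-i,i-1)$. In both cases the squared $L^2_x$ norm is at most $C_KA_nd_{k-1}$. If $k\le2$, apply the $\eta$ form of \eqref{prod} to the second product with $(n_1,n_2)=(2-i,i)$. Since $A_2\le1$, this gives $\eta d_k+C_{K,\eta}d_{k-1}$, and \eqref{R} follows.

Now apply Lemma~\ref{basic} to $Z^\ga h$ and sum over $\ga$:
\[
\frac d{dt}E_k+(2K-C)E_k+\la\sum_{|\ga|=k}\norm{w_kZ^\ga h}_\si^2\le C\sum_{|\ga|=k}\big(\norm{w_kZ^\ga\CT h}_*^2+\norm{w_kR_\ga}_*^2\big).
\]
Take $K\ge C$. Since $d_k\le d_{k-1}+C_K\sum_{|\ga|=k}\norm{w_kZ^\ga h}_\si^2$, we obtain \eqref{highest} from \eqref{R} by choosing $\eta$ small in terms of $K$.
\end{proof}

These estimates also give the local theory.

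\begin{proposition}\label{local}
There are universal constants $M_1,C_1>0$ such that, if $f_{0,\pm}\in\CX$ and $\CE_{2;2,0}(f_0)\le M_1$, then \eqref{sys} has a smooth solution on $[0,1]$ with $\CE_{2;2,0}(f(t))\le C_1\CE_{2;2,0}(f_0)$.
\end{proposition}

\begin{proof}
\textit{Step 1. The linear problem.} On a subinterval of $[0,1]$, let $U$ and $S$ be bounded in $\CX$, let $\na_x\psi$ be bounded in every $H^n$, and assume \eqref{small}. We show that $\CT h=S$ has a smooth solution for any datum in $\CX$. Fix $0<\ve<q<\frac12$. By \eqref{forms}, the equation for $H=e^{(q-\ve t)|v|^2/2}h$ has the form $\pa_tH=\mathcal AH+\tilde S$, where
\[
\mathcal AH=\na_v\cdot(a\na_vH)-v\cdot\na_xH+b'\cdot\na_vH+\big(c'-\tfrac\ve2|v|^2\big)H,\qquad a=\Phi*(2\mu+\sm U)\ge\si .
\]
By \eqref{abound}, $a$ and each of its derivatives lie between two multiples of $\si$. The field $b'$ and its derivatives are bounded, and $c'$ and its derivatives are $O(\bv)$. Hence $(\mathcal AH,H)_{H^n(\R^6)}\le C_{\ve,n,U,\psi}\norm{H}_{H^n}^2$ for Schwartz functions $H$. Indeed, the diffusion absorbs the commutators with $a$, and $-\frac\ve2|v|^2$ absorbs the terms of size $\bv$. Galerkin's method in $H^n$, with Hermite functions as trial functions, gives a solution $H\in L^\infty_tH^n$. By Lemma~\ref{basic} with weight $1$, the function $h$ is the same for all $n\ge2$, $q$ and $\ve$. So $h$ is smooth.

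\textit{Step 2. A delayed system.} Let $\tau>0$ and put $f(t)=f_0$ for $t\le0$. On successive intervals of length $\tau$, use Step~1 to solve
\[
\CT[U,\pm\psi]f_\pm=\Ga(U,\sm)\pm\na_x\psi\cdot D\sm,\qquad(U,\psi)(t)=(f_1,\phi)(t-\tau).
\]
The continuity equation still holds for $t>0$. So $\na_x\phi(t)\in L^2$, and \eqref{pot} holds. Let $X_k(t)=\sup_{s\le t}\CE_{k;l,q}(f(s))$. For $k\ge2$ we have $A_k(t)\le CX_k(t-\tau)$. By \eqref{tri}, the source contributes at most $CX_k$ to the estimates of order at most $k$. As long as \eqref{small} holds, Lemma~\ref{basic} and Proposition~\ref{high} therefore give
\begin{align*}
X_2(t)+\int_0^td_2(f)\,ds&\le CX_2(0)+C\int_0^tX_2\,ds,\\
X_k(t)+\int_0^td_k(f)\,ds&\le CX_k(0)+CX_{k-1}(t)+C\int_0^t(1+X_k)\big(1+d_{k-1}(f)\big)ds\qquad(k\ge3).
\end{align*}
For $l=2$ and $q=0$, the first line gives $X_2(t)\le C_1X_2(0)$ for $t\le1$. If $M_1$ is small, this implies \eqref{small} on the next interval, so the construction reaches $t=1$. By Gronwall's lemma and induction on $k$, every $X_k(1)$ is bounded independently of $\tau$, for every $l$ and $q$. The equation then bounds $\pa_tf$ in $\CX$.

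By the Arzel\`a-Ascoli theorem, $f$ and $\na_x\phi$ converge along a sequence $\tau\to0$, locally uniformly together with all their $(x,v)$ derivatives. The Gaussian bounds control the tails of the integrals in $v$. So the limit solves \eqref{sys}, and it inherits the bounds.
\end{proof}

\begin{lemma}\label{unique}
Let $f,\tilde f$ be solutions on $[0,T]$, and suppose that the coefficients $(f_1,\phi)$ of $f$ satisfy \eqref{small}. Then $y=\norm{f-\tilde f}_2^2+\norm{\na_x(\phi-\tilde\phi)}_2^2$ satisfies $\sup_{[0,T]}y\le C'y(0)$, where $C'$ depends only on a bound for $T+\sup_{[0,T]}\CE_{2;2,0}(\tilde f)+\int_0^T\CD_{2;2,0}(\tilde f)\,dt$. If $\sm+f_\pm\ge0$ at $t=0$, then the same holds on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{forms}, \eqref{abound} and $H^2(\R^6)\subset L^4$, every solution has $\pa_tf\in L^\infty_tL^2$. So Lemma~\ref{basic} with weight $1$ applies to $h=f-\tilde f$, which solves
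\[
\CT_\pm h_\pm=\Ga(h_++h_-,\sm+\tilde f_\pm)\pm\na_x(\phi-\tilde\phi)\cdot D(\sm+\tilde f_\pm).
\]
By \eqref{tri}, \eqref{gain} and \eqref{sob}--\eqref{pot}, we have $\norm{\CT_\pm h_\pm}_*^2\lesssim\big(1+\CE_{2;2,0}(\tilde f)+\CD_{2;2,0}(\tilde f)\big)y$. Also $\frac d{dt}\norm{\na_x(\phi-\tilde\phi)}_2^2\lesssim y$ by \eqref{pot}. Gronwall's lemma gives the first claim.

Next let $h=\min\{\sm+f_\pm,0\}$. Where $h\ne0$ we have $|h|,\sm\le|f_\pm|$, so $h$ has the regularity required in Lemma~\ref{basic}. Multiply $\CT_\pm(\sm+f_\pm)=0$ by $e^{\pm2\phi}h$. Since \eqref{weak} involves only first derivatives, we may replace $\sm+f_\pm$ by $h$ in every term. The proof of Lemma~\ref{basic} gives $\frac d{dt}\norm{e^{\pm\phi}h}_2^2\lesssim\norm{e^{\pm\phi}h}_2^2$. Hence $h=0$.
\end{proof}

\section{Time decay and global solution}\label{global}

Until the proof of Theorem~\ref{main}, $f$ is a smooth solution on $[0,T]$ with
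\begin{equation}\label{boot}
\sup_{[0,T]}\CE_{2;2,0}(f)\le\delta^2 ,
\end{equation}
where $\delta\le 1$ is a small universal constant. In particular \eqref{small} holds for $\CT_\pm$. The sum and the difference of the two equations in \eqref{sys} are
\begin{align}
\pa_tf_1+v\cdot\na_xf_1+\CL_1f_1&=N_1:=\Ga(f_1,f_1)+\na_x\phi\cdot Df_2,\label{f1}\\
\pa_tf_2+v\cdot\na_xf_2+\CL_2f_2+4\na_x\phi\cdot v\sm&=N_2:=\Ga(f_1,f_2)+\na_x\phi\cdot Df_1 .\label{f2}
\end{align}
Write $\tn{h}_\bullet^2=\norm{h}_\bullet^2+\norm{\na_xh}_\bullet^2$, and let $\ip{\cdot,\cdot}$ be the inner product of $\tn{\cdot}_2$. Put $p_i=\FP_if_i$, $r_i=f_i-p_i$ and
\[
B_2=\tn{f_2}_\si^2+\tn{\na_x\phi}_2^2,\qquad B=B_2+\tn{r_1}_\si^2+\norm{\na_xp_1}_2^2 .
\]
By \eqref{tri}, \eqref{gain}, \eqref{sob} and \eqref{prod},
\[
\tn{N_i}_*\lesssim\norm{f_1}_{H^2_xL^2_v}\norm{\na_xf_i}_\si+\norm{\na_x\phi}_{H^2}\tn{\bv^{3/2}f}_2 .
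\]
So \eqref{boot} and \eqref{pot} give
\begin{equation}\label{N}
\tn{N_1}_*\lesssim\delta\sqrt B,\qquad\tn{N_2}_*\lesssim\delta\sqrt{B_2}.
\end{equation}

The first lemma is Wang's observation.

\begin{lemma}\label{diff}
There is a function $Y(t)\sim\tn{f_2}_2^2+\norm{\na_x\phi}_2^2$ with $Y'+\la B_2\le0$. If $l\ge2$ and $X=\sup_{[0,T]}\CE_{2;l,q}(f)$, then
\begin{equation}\label{Ydecay}
\mathcal N(t)^2\lesssim Y(t)\le CX\min\big\{(1+t)^{-4(l-1)},e^{-\la qt^{2/3}}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Pair \eqref{f2} with $f_2$. Since $\ip{\na_x\phi,J}=\ip{\na_x\phi,\na_x\pa_t\phi}$, \eqref{coer} and \eqref{N} give
\begin{equation}\label{a1}
\frac d{dt}\big(\tn{f_2}_2^2+4\tn{\na_x\phi}_2^2\big)+\la\tn{r_2}_\si^2\lesssim\delta B_2 .
\end{equation}
Next pair \eqref{f2} with $\na_x\phi\cdot v\sm$. Since $p_2=\pi^{-3/2}\rho\sm$,
\[
\frac d{dt}\ip{J,\na_x\phi}+\tfrac12\tn{\rho}_2^2+2\pi^{3/2}\tn{\na_x\phi}_2^2
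=\ip{J,\na_x\pa_t\phi}+\ip{N_2-\CL_2r_2-v\cdot\na_xr_2,\ \na_x\phi\cdot v\sm}.
\]
Note that $J=\langle r_2,v\sm\rangle$, and move the $x$ derivative from $r_2$ onto $\phi$. By \eqref{pot} and \eqref{N}, the right side is $\lesssim(\tn{r_2}_\si+\delta\sqrt{B_2})\sqrt{B_2}$. As $B_2\sim\tn{r_2}_\si^2+\tn{\rho}_2^2+\tn{\na_x\phi}_2^2$, we get
\[
\frac d{dt}\ip{J,\na_x\phi}+\la B_2\lesssim\tn{r_2}_\si^2 .
\]
Add a small multiple $\ve$ of this to \eqref{a1}, and then take $\delta$ small. This gives $Y'+\la B_2\le0$ for $Y=\tn{f_2}_2^2+4\tn{\na_x\phi}_2^2+\ve\ip{J,\na_x\phi}$. By \eqref{pot}, $\mathcal N^2\lesssim Y$.

For the decay we follow \cite{SG06,SG08}. Let $\nu=4(l-1)$ and $R\ge1$. Use \eqref{sigma} where $\bv\le R$, and the weight $w_1$ elsewhere, to get
\begin{equation}\label{split}
Y\lesssim RB_2+R^{-\nu}e^{-qR^2}X .
\end{equation}
First choose $R^\nu=C_0X/Y$, with $C_0$ a large universal constant. Then $R\ge1$, and the last term is absorbed. So $y=Y/(C_0X)\le1$ satisfies $y'\le-\la y^{1+1/\nu}$, whence $y\le(1+\la t/\nu)^{-\nu}$. Second, for constant $R$, \eqref{split} gives $Y(t)\lesssim(e^{-\la t/R}+e^{-qR^2})X$. For each $t$, take $R=(1+t)^{1/3}$.
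\end{proof}

With $l=2$ and $q=0$, \eqref{Ydecay} and \eqref{boot} show that
\begin{equation}\label{L1}
\int_0^T\big(\norm{\pa_t\phi}_\infty+\norm{\na_x\phi}_\infty\big)dt\lesssim1 .
\end{equation}

\begin{lemma}\label{sum}
We have $\sup_{[0,T]}\big(\norm{f}_2^2+\norm{\na_x\phi}_2^2\big)+\int_0^TB\,dt\lesssim\CE_{2;2,0}(f_0)$. Also $\norm{\pa_tp_1}_2^2\lesssim B$.
\end{lemma}

\begin{proof}
Applying $\FP_1$ to \eqref{f1} gives $\norm{\pa_tp_1}_2\lesssim\norm{\na_xf_1}_\si+\norm{N_1}_*\lesssim\sqrt B$. Since $\FP_1\Ga(f_1,f_1)=0$,
\[
\ip{N_1,f_1}=(N_1,r_1)+(\na_xN_1,\na_xf_1)+(\na_x\phi\cdot Df_2,p_1).
\]
The last term is $\lesssim\norm{\na_x\phi}_2\norm{f_2}_\si\sup_x|p_1|_2\lesssim\delta B$. So \eqref{coer} and \eqref{N} give
\begin{equation}\label{b1}
\frac d{dt}\tn{f_1}_2^2+\la\tn{r_1}_\si^2\lesssim\delta B .
\end{equation}
The operator $\Theta=\na_x\cdot\na_v$ is symmetric, $v\cdot\na_x$ is skew, and $[\Theta,v\cdot\na_x]=\Delta_x$. Hence $(v\cdot\na_xp_1,\Theta p_1)=-\frac12\norm{\na_xp_1}_2^2$. Pair \eqref{f1} with $\Theta p_1$ and put $I=(r_1+\frac12p_1,\Theta p_1)$:
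\[
\tfrac12\norm{\na_xp_1}_2^2-I'=-(r_1,\Theta\pa_tp_1)+(v\cdot\na_xr_1+\CL_1r_1-N_1,\Theta p_1).
\]
In the first term on the right, move $\na_x$ onto $r_1$. The range of $\FP_1$ is a finite-dimensional space of Schwartz functions. So $|I|\lesssim\tn{f_1}_2^2$, and the right side is $\lesssim(\tn{r_1}_\si+\delta\sqrt B)\sqrt B$. For small $\delta$ it follows that
\[
-I'+\la B\lesssim\tn{r_1}_\si^2+B_2 .
\]
Combine this with \eqref{b1} and Lemma~\ref{diff}. Taking $\ve$ small and then $\delta$ small, we obtain $\frac d{dt}(\tn{f_1}_2^2+Y-\ve I)+\la B\le0$. Integrate in time.
\end{proof}

We now fix $\delta$. It does not depend on $m$, $l$ or $q$.

\begin{proposition}\label{apriori}
Under \eqref{boot}, the estimates \eqref{est2}--\eqref{estm} hold on $[0,T]$, with $C_l$ and $P_{m,l}$ independent of $T$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the Fourier projection in $x$ onto $\{|\xi|\le1\}$, and put
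\[
\bar p=\tfrac12\Pi p_1,\qquad g_\pm=f_\pm-\bar p,\qquad g_1=g_++g_-=r_1+(1-\Pi)p_1 .
\]
Since $g_+-g_-=f_2$, we have $\norm{g}_\si^2\lesssim B$. On the range of $\FP_1$, velocity derivatives and the weights $w_k$ cost only a constant. By Bernstein's inequality, \eqref{sob} and Lemma~\ref{sum}, for every $\alpha$,
\begin{equation}\label{pbar}
\begin{gathered}
\norm{\pa_x^\alpha\bar p}_2+\sup_x|\pa_x^\alpha\bar p|_2\le C\norm{f}_2\le C,\\
\sup_x|\pa_x^\alpha\bar p|_2+\norm{\pa_x^\alpha\na_x\bar p}_2+\norm{\pa_x^\alpha\pa_t\bar p}_2\le C\sqrt B .
\end{gathered}
\end{equation}
Moreover $(\FI-\FP)f=(\FI-\FP)g$, and $\norm{f_2}_2^2\lesssim d_0(g)$ because $l\ge2$. With Lemma~\ref{weights}, these facts give, for $m\le l$,
\begin{equation}\label{compare}
\begin{gathered}
c\,e_m(g)\le\CE_{m;l,q}(f)\le C\big(e_m(g)+\norm{f}_2^2+\norm{\na_x\phi}_2^2\big),\\
\CD_{m;l,q}(f)\le C\big(d_m(g)+B\big).
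\end{gathered}
\end{equation}
So it suffices to estimate $g$.

Since $\CL_1\bar p=0$, we have $\Ga(\sm+\bar p,\sm+\bar p)=\Ga(\bar p,\bar p)$. Thus \eqref{sys} becomes
\[
\CT_\pm g_\pm=S_\pm:=\Ga(g_1,\sm+\bar p)+2\Ga(\bar p,\bar p)\pm\na_x\phi\cdot D(\sm+\bar p)-(\pa_t+v\cdot\na_x)\bar p .
\]
By \eqref{tri} and \eqref{pbar}, $\norm{w_0S_\pm}_*^2\le CB$. For $|\ga|=k\ge1$ we have
\begin{equation}\label{S}
\norm{w_kZ^\ga S_\pm}_*^2\le C\norm{Z^\ga g_1}_2^2+C_K\big(d_{k-1}(g)+B\big),
\end{equation}
with $C$ independent of $K$. To see this, expand by the Leibniz rule. The term $\Ga(Z^\ga g_1,\sm+\bar p)$ gives the first term on the right. In the other terms with $g_1$, at most $k-1$ derivatives fall on $g_1$. The field satisfies $\norm{\na_x\phi}_{H^k}^2\le C(B+d_{k-1}(g))$ by \eqref{pot}. The terms with $\bar p$ alone are at most $C_KB$ by \eqref{pbar}.

Write $E_k=E_k(g_+)+E_k(g_-)$, formed with $\psi=\phi$ and $\psi=-\phi$ respectively, and $d_k=d_k(g)$. Lemma~\ref{basic} gives
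\begin{equation}\label{order0}
E_0'+\la d_0\le C\big(\norm{\pa_t\phi}_\infty+\norm{\na_x\phi}_\infty\big)E_0+CB .
\end{equation}
For $1\le k\le l$, insert \eqref{S} into \eqref{highest}. Fix $K=K(k,l)$ so large that $KE_k$ absorbs the terms $C\norm{Z^\ga g_1}_2^2$. Then
\begin{equation}\label{orderk}
E_k'+c\,d_k\le C(1+A_k)\,d_{k-1}+CB .
\end{equation}
Let $W_k=\sup_{[0,T]}\CE_{k;l,q}(f)+\int_0^T(d_k+B)\,dt$. Apply Gronwall's lemma to \eqref{order0}, using \eqref{L1} and Lemma~\ref{sum}. Then integrate \eqref{orderk} for $k=1$ and $k=2$, where $A_k\le1$. By \eqref{compare}, the result is
\[
W_2\le C\,\CE_{2;l,q}(f_0).
\]
This proves \eqref{est2}, and \eqref{decay} then follows from \eqref{Ydecay}. For $k\ge3$, \eqref{compare} gives $A_k\le C(E_k+W_{k-1})$. So Gronwall's lemma applied to \eqref{orderk} yields
\[
W_k\le Ce^{CW_{k-1}}\big(\CE_{k;l,q}(f_0)+W_{k-1}\big).
\]
Induction on $k$ proves \eqref{estm}.
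\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_2\ge1$ be the constant in \eqref{est2} for $l=2$. Choose $M$ so that $2C_2M\le M_1$ and $2C_1C_2M\le\delta^2$.

\textit{Step 1. Smooth data.} Let $f_{0,\pm}\in\CX$ and $\CE_{2;2,0}(f_0)\le2M$; no sign condition is needed here. Suppose that a smooth solution satisfying \eqref{boot} exists on $[0,n]$ for some integer $n\ge0$. Then $\CE_{2;2,0}(f(n))\le2C_2M$ by Proposition~\ref{apriori}. So Proposition~\ref{local} extends the solution to $[0,n+1]$, and \eqref{boot} persists. Hence the solution is global and satisfies \eqref{est2}--\eqref{estm}.

\textit{Step 2. General data.} Let $\CE_{2;2,0}(f_0)\le M$ and $\CE_{m;l,q}(f_0)<\infty$, where $l\ge m\ge2$. There are $f_0^n\in C_c^\infty$ with $\CE_{m;l,q}(f_0^n-f_0)\to0$: first cut off in $x$, then cut off in $v$ and mollify. Only the field, that is, the $\dot H^{-1}$ norm of $\rho$, needs comment. The cutoffs $\chi(x/R)$ are uniformly bounded multipliers on $\dot H^1(\R^3)$, hence on $\dot H^{-1}$, where they tend strongly to the identity by density. Once the support in $x$ is bounded, convergence in $L^2$ implies convergence in $L^{6/5}\subset\dot H^{-1}$.

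For large $n$, Step~1 gives global solutions $f^n$. By Lemma~\ref{unique} and \eqref{est2}, $(f^n,\na_x\phi^n)$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation, $f^n$ also converges in $C([0,T];H^1(\R^6))$. By \eqref{tri}, this is enough to pass to the limit in \eqref{sys}. The limit $f$ satisfies \eqref{boot} and \eqref{est2}--\eqref{estm}, by lower semicontinuity and \eqref{pot}. Finally, Lemma~\ref{unique} shows that $\mu+\sm f_\pm\ge0$ and that $f$ is the only solution. In particular, $f$ does not depend on the choice of $(m,l,q)$.
\end{proof}

\end{document}
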